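\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{{\bf f}}
\newcommand{\hh}{{\bf h}}
\newcommand{\II}{{\bf I}_1}
\newcommand{\dv}{{\rm div}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riccati type equations below the natural exponent]
{Quasilinear Riccati type equations with distributional data below the natural exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

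\begin{abstract}
Nguyen and Phuc solved the Dirichlet problem for $-\dv\cA(x,\nabla u)=|\nabla u|^q+\sigma$, $q>p$, for distributions $\sigma$ that are small in the natural capacitary norm. We determine what happens for the other exponents $q\ge1$, $q>p-1$. For the $p$-Laplacian, $p\ne2$, the theorem holds at every exponent except a single explicit one, $q_p<p$. At $q_p$ there are arbitrarily small smooth data with no solution, even locally. For a general operator the theorem holds when $q$ is close to $p$ and, if $p\neq2$, when $q$ is close to $\max\{1,p-1\}$. The latter case needs no regularity of the coefficients or of the domain. On the other hand, every $q$ strictly between $\max\{1,p-1\}$ and $p$ is exceptional for some operator with continuous coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the solvability of the problem
\begin{equation}\label{Ric}
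\left\{\begin{array}{rcl}
-\dv\cA(x,\nabla u)&=&|\nabla u|^q+\sigma\quad\text{in }\Om,\\
u&=&0\quad\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\RR^n$, $n\ge2$, is bounded and open, and $\sigma$ is a distribution. A solution is a function $u\in W^{1,q}_0(\Om)$ that satisfies the equation in $\mathcal D'(\Om)$.

The structure conditions are those of \cite{NP}. The Carath\'eodory function $\cA$ is differentiable in $\xi\neq0$, and for some $p>1$ and $\Lambda\ge1$,
\begin{gather}
|\cA(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad|\nabla_\xi\cA(x,\xi)|\le\Lambda|\xi|^{p-2},\label{growth}\\
(\cA(x,\xi)-\cA(x,\eta))\cdot(\xi-\eta)\ge\Lambda^{-1}(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2.\label{mono}
\end{gather}
We always assume $q\ge1$ and $q>p-1$, and we use the conjugate exponents
$$r=\frac q{p-1},\qquad s=\frac q{q-p+1}.$$

\noindent{\bf Necessary conditions:} Let $M^{1,s}(\Om)$ be the space of finite signed measures $\mu$ on $\Om$ such that $|\mu|(E)\le C\,{\rm Cap}_{1,s}(E)$ for all compact $E\subset\Om$, where ${\rm Cap}_{1,s}$ is the capacity of $W^{1,s}(\RR^n)$. The least $C$ is denoted by $[\mu]$. It is comparable to the best constant in
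\begin{equation}\label{trace}
\int_\Om|\varphi|^s\,d|\mu|\le C\|\varphi\|^s_{W^{1,s}(\RR^n)},\qquad\varphi\in C_0^\infty(\RR^n);
\end{equation}
see \cite{MV}. By \cite[Theorem 1.2]{NP}, if \eqref{Ric} has a solution with $|\nabla u|^q\in M^{1,s}(\Om)$, then $\sigma=\dv\ff$ with $|\ff|^r\in M^{1,s}(\Om)$. Some smallness of $\sigma$ is also needed \cite{HMV,Ph}. The natural converse is therefore the following property.

\begin{definition}
Problem \eqref{Ric} is \emph{solvable for small data} if there is $c_0>0$ such that, whenever
$$\sigma=\om+\dv\ff,\qquad[\om]^r+[|\ff|^r]\le c_0,$$
it has a solution $u$ with $|\nabla u|^q\in M^{1,s}(\Om)$.
\end{definition}

\noindent{\bf Known sufficient conditions:} Nguyen and Phuc \cite[Theorem 1.3]{NP} proved this property for $q>p$, for Reifenberg flat domains and coefficients with small BMO norm. The case $q=p$ is due to Adimurthi and Phuc \cite{AP2}; see also \cite{JMV}. For measure data, that is $\ff=0$, all $q>p-1$ are covered, under suitable regularity assumptions, by \cite{HMV,Ph,NP,NP2} and the works cited there.

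For $q<p$ a distributional datum need not have finite energy, so one has to work with very weak solutions. Their theory for $q$ close to $p$ is developed in \cite{IS,Lew,AP1,BS}, and \cite{AP1} proposes an application to \eqref{Ric} in Morrey spaces. Far from $p$ this theory breaks down. Colombo and Tione \cite{CT} found very weak $p$-harmonic functions of infinite energy, and Schikorra \cite{Sch} showed that the $L^q$ gradient estimate fails for small $q$. We know of no earlier result on solvability for small data, in the above sense, with $q<p$.

\medskip
\noindent{\bf Main results:} For $\max\{1,p-1\}<q<p$ put
$$\cK(q)=\Big(\frac q{p-q}\Big)^p\Big(\frac{q-p+1}{q-1}\Big)^{p-2}.$$
Let $\cK(p)=\infty$, and $\cK(1)=0$ if $p<2$. We have
$$(\log\cK)'(q)=\frac{p^2}{q(p-q)}+\frac{(p-2)^2}{(q-1)(q-p+1)}>0.$$
If $p\ne2$, then $\cK$ increases from $0$ to $\infty$, and we define $q_p$ by $\cK(q_p)=1$. For instance, $q_3\approx2.09$. If $p=2$, then $\cK>1$.

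We say that $\cA$ has \emph{distortion at most $K$} if
$$m(x)|\xi|^{p-1}\le|\cA(x,\xi)|\le Km(x)|\xi|^{p-1}$$
for a measurable $m$ with values in $[\Lambda^{-1},\Lambda]$. One can always take $K=\Lambda^2$. For the $p$-Laplacian, $K=1$.

The first theorem extends \cite[Theorem 1.3]{NP} below $p$ under the same regularity assumptions.

\begin{theorem}\label{rigid}
Let $\max\{1,p-1\}<q\le p$ and let $\cA$ satisfy \eqref{growth}--\eqref{mono}. There is $q_+=q_+(p,\Lambda)<p$ with the following property. Assume that either

{\rm(a)} $q>q_+$, or

{\rm(b)} $\cA(x,\xi)$ is parallel to $\xi$ and has distortion at most $K<\cK(q)$.

\noindent Then there is $\delta=\delta(n,p,\Lambda,q,K)>0$ such that \eqref{Ric} is solvable for small data whenever $\Om$ is $(\delta,R_0)$-Reifenberg flat and $\cA$ satisfies the $(\delta,R_0)$-BMO condition. The constant $c_0$ depends only on $n,p,\Lambda,q,K$, ${\rm diam}(\Om)$ and ${\rm diam}(\Om)/R_0$.
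\end{theorem}

Here $\Om$ is \emph{$(\delta,R_0)$-Reifenberg flat} if, for each $x_0\in\partial\Om$ and $\rho\le R_0$, there are orthonormal coordinates centered at $x_0$ in which
$$B_\rho\cap\{y_n>\delta\rho\}\subset B_\rho\cap\Om\subset\{y_n>-\delta\rho\}.$$
The \emph{$(\delta,R_0)$-BMO condition} asks that, for all balls $B$ of radius at most $R_0$,
$$\fint_B\,\sup_{\xi\ne0}\frac{|\cA(x,\xi)-\cA_B(\xi)|}{|\xi|^{p-1}}\,dx\le\delta,\qquad\text{where }\cA_B(\xi)=\fint_B\cA(x,\xi)\,dx.$$

The second theorem treats the other end of the range, where the a priori estimates are false. It needs no regularity at all.

\begin{theorem}\label{flex}
Let $q<p$. Let $\cA$ satisfy \eqref{growth}--\eqref{mono} and have distortion at most $K$, where $K\cK(q)<1$. Then \eqref{Ric} is solvable for small data in every bounded open set $\Om$, with $c_0=c_0(n,p,\Lambda,q,K,{\rm diam}(\Om))$.
\end{theorem}

Between the two ranges, existence can fail.

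\begin{theorem}\label{none}
Let $\Om$ be any nonempty bounded open set.

{\rm(i)} Let $p\ne2$, $q=q_p$ and $\cA(x,\xi)=|\xi|^{p-2}\xi$. For every $\epsilon>0$ there is $\ff\in C_0^\infty(\Om,\RR^n)$ with $[|\ff|^r]\le\epsilon$ such that the equation
$$-\dv\cA(x,\nabla u)=|\nabla u|^q+\dv\ff$$
has no solution in $W^{1,q}_{\rm loc}(\Om)$.

{\rm(ii)} Let $p>1$ and $\max\{1,p-1\}<q<p$. The conclusion of {\rm(i)} holds for some $\cA$ that satisfies \eqref{growth}--\eqref{mono} for some $\Lambda$ and is such that $\cA(x,\xi)/|\xi|^{p-1}$ is uniformly continuous in $x$, uniformly in $\xi$.
\end{theorem}

A bounded $C^1$ domain and an operator as in (ii) meet the regularity assumptions of Theorem \ref{rigid} for every $\delta$, with a suitable $R_0$. Together with \cite[Theorem 1.3]{NP}, the three theorems thus give the exact range of exponents, both for the model operator and for the whole class.

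\begin{corollary}
Let $\Om$ be a bounded $C^1$ domain, $q\ge1$ and $q>p-1$.

{\rm(i)} For the $p$-Laplacian with $p\ne2$, problem \eqref{Ric} is solvable for small data if and only if $q\ne q_p$. For the Laplacian there is no exceptional exponent.

{\rm(ii)} Problem \eqref{Ric} is solvable for small data for all operators that satisfy \eqref{growth}--\eqref{mono} for some $\Lambda$ and are continuous in the sense of Theorem \ref{none}{\rm(ii)} if and only if $q\ge p$ or $q=1$.
\end{corollary}

\begin{remark}\rm
For an individual operator, the exponents not covered by Theorems \ref{rigid} and \ref{flex} are not classified here. We make no claim of uniqueness.
\end{remark}

Several ideas in the proofs come from earlier work. Lemma \ref{obstacle} is an obstacle decomposition of the kind used in \cite{OSS} for Riesz transforms and in the recent solution \cite{Aetal} of Iwaniec's conjecture on the Beurling--Ahlfors transform. Applied once, it leads to the inequality for the Burkholder--\v Sver\'ak function. We apply it repeatedly, with coefficients that change with the level. The weighted estimate in Section \ref{sec3} follows the scheme of \cite{CP,MP}, and the fixed point argument there is adapted from \cite{NP}. Staircase laminates go back to Faraco \cite{Far}. Ours is a vector form of the one in \cite{CT,Sch}; see also \cite{KMSX}.

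\medskip
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for a two-sided bound. Data on $\Om$ are extended by zero. Let $\II\mu=|x|^{1-n}*\mu$. For measures $\mu,\nu\ge0$ on $\Om$, we use the following results of Maz'ya and Verbitsky \cite{MV} (see also \cite[Section 2]{Ph}):
\begin{gather}
[(\II\mu)^r\chi_\Om]\lesssim[\mu]^r,\qquad\II\big((\II\mu)^r\chi_\Om\big)\lesssim[\mu]^{r-1}\,\II\mu,\label{MV1}\\
\II\nu\le\II\mu\ \text{ a.e.}\quad\Longrightarrow\quad[\nu]\lesssim[\mu].\label{MV2}
\end{gather}
The constants depend on $n$, $s$ and ${\rm diam}(\Om)$. The Bessel kernel used in \cite{MV} is comparable to the Riesz kernel on bounded sets.

For a signed measure $\mu$, let $\hh_\mu$ be the gradient of its Newtonian potential, so that $\dv\hh_\mu=\mu$ and $|\hh_\mu|\lesssim\II|\mu|$. By \eqref{MV1} we may replace $\ff$ by $\ff+\hh_\om$. Hence we assume from now on that $\om=0$.

\section{Periodic estimates below the natural exponent}\label{sec2}

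In this section $\max\{1,p-1\}<q<p$. We only require $\cA(x,\cdot)$ to be locally Lipschitz away from the origin, with \eqref{growth} holding a.e. The class of operators is then closed under averages and locally uniform limits.

For $Z=(\xi,b)\in\RR^n\times\RR^n$ put
$$|Z|=|\xi|+|b|^{\frac1{p-1}},\qquad e=e(Z)=b-\cA(x,\xi),\qquad G(Z)=|e|\,(|\xi|^{p-1}+|e|)^{r-1}.$$
We call $e$ the \emph{error}. Note that
$$|e|^r\le G\approx|e||Z|^{q-p+1},\qquad|Z|^q\lesssim|\xi|^q+G.$$
Let $D(\xi,\eta)$ be the left-hand side of \eqref{mono}. By considering the case $|\xi|>2|\eta|$ we get
\begin{equation}\label{D}
|\xi|\le2|\eta|+C\,D(\xi,\eta)^{1/p}.
\end{equation}

A field $Z=(\xi,b)$ on $\TT=\RR^n/\mathbb Z^n$ is \emph{admissible} if $\xi$ is the gradient of a periodic function and $\dv b=0$. Then $\int\xi\cdot b=0$, provided $\xi$ and $b$ lie in dual Lebesgue spaces. By monotonicity, every bounded field is the error of an admissible $Z$ with $|Z|\in L^p$. We study the following estimates, for admissible $Z$ with $|Z|\in L^q$:
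\begin{align}
\int_\TT\min\{|\xi|,1\}^p&\le C\int_\TT G(Z),\label{R}\\
\int_\TT|\xi|^q&\le C\int_\TT|e(Z)|^r.\label{E}
\end{align}
By density it suffices to prove them for smooth $Z$. Clearly \eqref{E} implies \eqref{R}.

\begin{lemma}\label{obstacle}
Let $Z=(\xi,b)\in L^2$ be admissible, let $P,Q>0$, and let $R>Q|\int b|$. There are an admissible $Z'=(\xi',b')\in L^2$ with $\int b'=\int b$ and a set $F\subset\TT$ such that $Z'=Z$ off $F$, $|P\xi'-Qb'|\le R$ with equality on $F$, and
$$R|F|\le\int_F|P\xi-Qb|.$$
\end{lemma}

\begin{proof}
Let $g=P\xi-Qb$. Since $|\int g|<R$, the convex functional $\int(\frac12|\nabla V|^2+R|V|-g\cdot V)$ is coercive on $W^{1,2}(\TT,\RR^n)$. A minimizer satisfies $g+\Delta V=\mu$, where $|\mu|\le R$ and $\mu=RV/|V|$ on $F=\{V\ne0\}$. Thus $V\in W^{2,2}$, and $\nabla^2V=0$ a.e. off $F$. Put
$$\xi'=\xi+P^{-1}\nabla\dv V,\qquad b'=b-Q^{-1}(\Delta V-\nabla\dv V).$$
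Then $Z'$ is admissible and $P\xi'-Qb'=\mu$. Finally, $\int\Delta V\cdot V(|V|^2+\epsilon)^{-1/2}\le0$. Letting $\epsilon\to0$ gives $\int_F(\mu-g)\cdot V/|V|\le0$, which implies the last assertion.
\end{proof}

A \emph{gauge} consists of a nondecreasing $C^1$ function $\beta(t)\approx t^{p-1}$ and a measurable function $\psi(t)\approx t^{q-p-1}$ on $(0,\infty)$. It is a \emph{power gauge} if $\beta=\kappa t^{p-1}$ and $\psi=t^{q-p-1}$. Define
$$a(t)=\int_t^\infty\psi,\quad P(t)=\int_0^t\beta\psi,\quad Q(t)=\int_0^t\tau\psi\,d\tau,\quad S(t)=\int_0^t\tau\beta\psi\,d\tau,$$
and $R(t)=tP(t)+\beta(t)Q(t)$. Then
$$a\approx t^{q-p},\qquad P\approx t^{q-1},\qquad Q\approx t^{q-p+1},\qquad S\approx R\approx t^q.$$
Also $(R-2S)'=P+Q\beta'\ge P$, so $R-2S\gtrsim t^q$. Put
$$L_tZ=P(t)\xi-Q(t)b,\qquad\Phi_t(Z)=a(t)\,\xi\cdot b+S(t)-|L_tZ|.$$

\begin{proposition}\label{key}
Suppose that for some gauge and some $\gamma\in[0,1]$,
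\begin{equation}\label{P}
\Phi_t(\xi,\cA(x,\xi))\ge\gamma|\xi|^q\qquad\text{for all }t>0,\ \xi\in\RR^n\text{ and a.e. }x\in\TT.
\end{equation}
Then \eqref{R} holds. If $\gamma>0$, then \eqref{E} holds.
\end{proposition}

\begin{proof}
{\bf Step 1:} We claim that $|L_tZ|\le R(t)$ implies
\begin{align}
a(t)\,\xi\cdot b&\ge c\min\{t^{q-p}|\xi|^p,|\xi|^q\}-CG(Z),\label{pt1}\\
\Phi_t(Z)&\ge c\gamma|Z|^q-CG(Z).\label{pt2}
\end{align}
Since $-4PQ\,\xi\cdot b\le|L_tZ|^2$, we have $\xi\cdot b\ge-Ct^p$.

If $|e|>|\xi|^{p-1}/(2\Lambda)$, then $G\gtrsim|Z|^q$, while
$$a\,\xi\cdot b\ge-Ct^{q-p}\min\{t,|Z|\}^p\ge-C|Z|^q.$$
Otherwise $\xi\cdot b\gtrsim|Z|^p$. This gives \eqref{pt1}. The same two cases give \eqref{pt2} when $|Z|\ge Mt$, for a large constant $M$.

If $|Z|\le t/M$ and $M$ is large, then $\Phi_t(Z)\ge S/2\gtrsim|Z|^q$. In the remaining case $|Z|\approx t$, and \eqref{pt2} follows from \eqref{P} because
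$$|\Phi_t(Z)-\Phi_t(\xi,\cA(x,\xi))|\le(a|\xi|+Q)|e|\lesssim G(Z).$$

{\bf Step 2:} Let
$$\Psi_t(Z)=a\,\xi\cdot b+S-\max_{|\theta|\le1}\Big(\theta\cdot L_tZ+\frac R2(1-|\theta|^2)\Big).$$
The maximum is attained at $\theta=L_tZ/\max\{R,|L_tZ|\}$. We have $\Psi_t\le\Phi_t$, with equality if $|L_tZ|\ge R$. Also $\Psi_t\le a\,\xi\cdot b+S-R/2$. For fixed $Z$ and a.e. $t$, differentiation gives
$$\partial_t\Psi_t(Z)=-\psi\,(\xi-t\theta)\cdot(b+\beta\theta)-\tfrac12(R-2S)'(1-|\theta|^2).$$
The vector $P(\xi-t\theta)-Q(b+\beta\theta)=L_tZ-R\theta$ has length $(|L_tZ|-R)_+$. Hence
\begin{equation}\label{der}
\partial_t\Psi_t(Z)\le\frac{\psi}{4PQ}\,(|L_tZ|-R)_+^2.
\end{equation}

{\bf Step 3:} Let $Z$ be smooth and admissible, let $\Gamma=\int G(Z)$, and let $\lambda>0$ satisfy $\beta(\lambda)\ge|\int b|$. We show that
\begin{equation}\label{level}
\lambda^{q-p}\int\min\{|\xi|,\lambda\}^p+\gamma\int\min\{\lambda^{q-p}|\xi|^p,|\xi|^q\}\lesssim\Gamma.
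\end{equation}
Take $T>\lambda$ so large that $|L_TZ|\le R(T)$ on $\TT$. Take $\lambda=t_0<\dots<t_J=T$ with equal gaps $h$. The constants in $O(\cdot)$ below may depend on $Z,\lambda,T$, but not on $h$.

Let $Z^J=Z$ and $E_J=\emptyset$. For $k=J-1,\dots,0$, apply Lemma \ref{obstacle} to $Z^{k+1}$ with $P(t_k),Q(t_k),R(t_k)$. This gives $Z^k=(\xi^k,b^k)$ and $F_k$; we put $E_k=E_{k+1}\cup F_k$. Then $Z^k=Z$ off $E_k$ and $|L_{t_k}Z^k|\le R(t_k)$ on $\TT$. Since $\xi^k$ and $b^k$ are orthogonal in $L^2$, the latter bound shows that their $L^2$ norms are $O(1)$.

We have $\int\xi^k\cdot b^k=0=\int\xi^{k+1}\cdot b^{k+1}$, so these two products have the same integral over $F_k$. The last assertion of Lemma \ref{obstacle} then yields
$$\int_{F_k}\Psi_{t_k}(Z^k)\ge\int_{F_k}\Phi_{t_k}(Z^{k+1}).$$
Using $\Phi\ge\Psi$, and then \eqref{der} on $[t_k,t_{k+1}]$, we obtain
\begin{align*}
\int_{E_k}\Psi_{t_k}(Z^k)&\ge\int_{E_{k+1}}\Psi_{t_k}(Z^{k+1})+\int_{E_k\setminus E_{k+1}}\Phi_{t_k}(Z)\\
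&\ge\int_{E_{k+1}}\Psi_{t_{k+1}}(Z^{k+1})-O(h^3)+\int_{E_k\setminus E_{k+1}}\big(\Phi_{t_{k+1}}(Z)-O(h)\big).
\end{align*}
On $E_k\setminus E_{k+1}$ we have $Z=Z^{k+1}$, so \eqref{pt2} applies with $t=t_{k+1}$. Summing over $k$ and writing $E=E_0$, we get
\begin{align*}
\int_E\big(c\gamma|Z|^q-CG(Z)\big)-O(h)&\le\int_E\Psi_\lambda(Z^0)\\
&\le-a(\lambda)\int_{\TT\setminus E}\xi\cdot b-\tfrac12(R-2S)(\lambda)\,|E|.
\end{align*}
Off $E$ we have $Z=Z^0$, so \eqref{pt1} applies with $t=\lambda$. Thus \eqref{level} holds up to $O(h)$, and we let $h\to0$.

{\bf Step 4:} Let $\lambda_0$ be the infimum of the $\lambda$ allowed in Step 3, so that $\lambda_0^{p-1}\approx|\int b|$. Suppose $\lambda_0>0$. We use \eqref{level} at $\lambda_0$ and its consequence $|\{|\xi|>\lambda\}|\lesssim\lambda^{-q}\Gamma$ for $\lambda\ge\lambda_0$. This gives
$$\lambda_0^{p-1}\lesssim\int\big(|\xi|^{p-1}+|e|\big)\lesssim(\lambda_0^{p-q}\Gamma)^{\frac{p-1}p}+\lambda_0^{p-1-q}\Gamma+\Gamma^{1/r}.$$
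Hence $\lambda_0^q\lesssim\Gamma$. Now \eqref{R} follows from \eqref{level} if $\lambda_0<1$, and it is trivial otherwise. If $\gamma>0$, letting $\lambda\downarrow\lambda_0$ gives $\int|\xi|^q\lesssim\lambda_0^q+\Gamma\lesssim\Gamma$. Then \eqref{E} follows by Young's inequality.
\end{proof}

We next verify \eqref{P} in three situations. The letter $A$ denotes an operator independent of $x$.

\begin{lemma}\label{examples}
{\rm(a)} There is $q_+(p,\Lambda)<p$ such that, for $q_+<q<p$, every $A$ satisfies \eqref{P} with a power gauge and $\gamma>0$.

{\rm(b)} If $A(\xi)$ is parallel to $\xi$ and has distortion at most $K\le\cK(q)$, then \eqref{P} holds with a power gauge. If $K<\cK(q)$, then $\gamma>0$.

{\rm(c)} For each $q\in(\max\{1,p-1\},p)$ there is an operator $A_0$, smooth away from $0$ and satisfying \eqref{growth}--\eqref{mono} for some $\Lambda$, for which \eqref{E} holds and $A_0(\ell\xi)=\ell^{p-1}A_0(\xi)$ for some $\ell>1$.
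\end{lemma}

\begin{proof}
For a power gauge,
$$a=\frac{t^{q-p}}{p-q},\qquad P=\frac{\kappa t^{q-1}}{q-1},\qquad Q=\frac{t^{q-p+1}}{q-p+1},\qquad S=\frac{\kappa t^q}q.$$

(a) Take $\kappa=1$ and put $z=|\xi|/t$. If $p-q$ is small, then
$$t^{-q}\Phi_t(\xi,A(\xi))\ge\frac{z^p}{\Lambda(p-q)}+\frac1q-\frac z{q-1}-\frac{\Lambda z^{p-1}}{q-p+1}\ge z^p+\frac1{2p}\ge\frac{z^q}{2p}.$$

(b) Let $z=|\xi|$ and $y=|A(\xi)|$. For any gauge, $\Phi_t(\xi,A(\xi))$ is the smaller of the two numbers $\Phi_t^\pm=azy+S\mp(Pz-Qy)$, and
$$\partial_t\Phi^+_t=-\psi(z-t)(y+\beta),\qquad\partial_t\Phi^-_t=-\psi(z+t)(y-\beta).$$
So $\Phi_t^+$ is least at $t=z$, and $\Phi_t^-$ is least where $\beta(t)=y$. For a power gauge, the two minima are
$$z^{q-p+1}\Big(\frac y{(p-q)(q-p+1)}-\frac{\kappa z^{p-1}}{q(q-1)}\Big)$$
and, with $\kappa t^{p-1}=y$,
$$(p-1)\kappa t^{q-1}\Big(\frac z{(p-q)(q-1)}-\frac t{q(q-p+1)}\Big).$$
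Both are nonnegative exactly when $\kappa k_1\le y/z^{p-1}\le\kappa k_2$, where
\begin{equation}\label{k12}
k_1=\frac{(p-q)(q-p+1)}{q(q-1)},\qquad k_2=\Big(\frac{q(q-p+1)}{(p-q)(q-1)}\Big)^{p-1}.
\end{equation}
Since $k_2/k_1=\cK(q)$, we can choose such a $\kappa$. If $K<\cK(q)$, we can leave room on both sides, and then both minima are $\gtrsim z^q$.

(c) For $p=2$ take $A_0(\xi)=\xi$ and use (b). Otherwise we take $A_0(\xi)=\beta(|\xi|)\xi/|\xi|$, where $\beta$ is the function in the gauge. By the proof of (b) and Proposition \ref{key}, it suffices to arrange that
\begin{equation}\label{goal}
t\,a(t)\beta(t)-|tP(t)-\beta(t)Q(t)|\gtrsim t^q.
\end{equation}

Let $p>2$, let $\ell$ be large, and put $M=\ell^{q-p+1}$. Choose a smooth $\beta$ such that $\beta(t)=t$ on $[1,\ell/2]$, $\beta(\ell t)=\ell^{p-1}\beta(t)$, and $\beta(t)/t$ is nondecreasing. Then $\beta'\approx t^{p-2}$, so $A_0$ satisfies \eqref{growth}--\eqref{mono}. Let $\psi(t)=M^kt^{-2}$ on $[\ell^k,\ell^{k+1})$, $k\in\mathbb Z$. For $t$ in this interval and $\ell$ large,
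$$t\,a(t)\ge M^k,\qquad Q(\ell^k)=\frac{M^k\log\ell}{M-1}\le\frac{M^k}4.$$
Moreover,
$$0\le\beta(t)Q(t)-tP(t)=t\int_0^t\tau\psi(\tau)\Big(\frac{\beta(t)}t-\frac{\beta(\tau)}\tau\Big)d\tau.$$
If $t\le\ell^{k+1}/2$, the integrand vanishes for $\tau\ge\ell^k$, so this quantity is at most $\beta(t)Q(\ell^k)$. If $t>\ell^{k+1}/2$, it is at most $\beta(t)Q(\ell^{k+1})$, and $ta(t)\ge M^{k+1}/2$. In both cases it is at most $\frac12ta(t)\beta(t)$, which proves \eqref{goal}.

If $p<2$, apply this construction to the exponents $(p',r)$ to get $(\tilde\beta,\tilde\psi)$. Put $\beta=\tilde\beta^{-1}$ and $\psi=(\tilde\psi\circ\beta)\beta'$. This is a gauge for $(p,q)$. The change of variable $t\mapsto\beta(t)$ preserves $a$ and exchanges $P$ and $Q$, so \eqref{goal} holds again.
\end{proof}

The last two lemmas of this section turn these estimates into regularity and compactness.

\begin{lemma}\label{regular}
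Let $A$ satisfy \eqref{P} with a power gauge and $\gamma>0$. Let $U=B_2$ or $U=B_2\cap\{x_n>0\}$. If $u\in W^{1,q}(B_2)$ vanishes off $U$ and $\dv A(\nabla u)=0$ in $\mathcal D'(U)$, then
$$\|\nabla u\|_{L^\infty(B_1)}\le C(n,p,\Lambda)\|\nabla u\|_{L^1(B_2)}.$$
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $\cA$ be any operator on $\TT$ that satisfies \eqref{E}, and let $Z$ be admissible with $|Z|\in L^q$. We claim that $e\in L^{\tau/(p-1)}$ implies $\xi\in L^\tau$ for $q<\tau\le p$.

First let $Z$ be smooth. Put $e''=e\chi_{\{|e|\le\lambda^{p-1}\}}$, and let $Z'$ be admissible with error $e'=e-e''$. Write $D=D(\xi,\xi')$. From $\int(\xi-\xi')\cdot(b-b')=0$ and \eqref{D},
$$\int D\lesssim\int|e''|\big(|\xi'|+D^{1/p}\big).$$
We have $|e''||\xi'|\le|e''|^{p'}+\lambda^{p-q}|\xi'|^q$ and $\min\{|\xi|,\lambda\}^p\lesssim D+\lambda^{p-q}|\xi'|^q$. Applying \eqref{E} to $Z'$, we find
$$\int\min\{|\xi|,\lambda\}^p\lesssim\int\min\{|e|^{p'},\lambda^{p-q}|e|^r\}.$$
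By density this holds whenever $|Z|\in L^q$. If $\tau<p$, integrate it against $\lambda^{\tau-p-1}d\lambda$. If $\tau=p$, let $\lambda\to\infty$. The claim follows.

{\bf Step 2:} In the case of the half ball we extend $u$ by odd reflection. Let $\mathcal R$ be the reflection in $\{x_n=0\}$. Then $\dv\cA(x,\nabla u)=0$ in $B_2$, where $\cA=A$ for $x_n>0$ and $\cA(x,\xi)=-\mathcal RA(-\mathcal R\xi)$ for $x_n<0$. This operator satisfies \eqref{P}. For $U=B_2$ let $\cA=A$.

Suppose $u\in W^{1,\tau}_{\rm loc}(B_2)$ with $q\le\tau<p$. Let $\zeta\ge0$ be a cut-off function such that $\zeta$ and $\zeta^{p-1}$ are smooth. We regard $B_2$ as part of a large torus. Define
$$\cA_\zeta(x,\xi)=\zeta^{p-1}\cA(x,\xi/\zeta)\ \text{ where }\zeta>0,\qquad\cA_\zeta=A\ \text{ elsewhere}.$$
Since the gauge is homogeneous, $\cA_\zeta$ satisfies \eqref{P}, and hence \eqref{E}.

Solve $\dv\hh=\nabla(\zeta^{p-1})\cdot\cA(x,\nabla u)$ on the torus with $\hh\in W^{1,\tau/(p-1)}$. The field $(\nabla(\zeta u),\zeta^{p-1}\cA(x,\nabla u)-\hh)$ is admissible. Its error with respect to $\cA_\zeta$ is bounded by a multiple of $|\hh|+|u|^{p-1}\chi_{\{\zeta>0\}}$, plus $|u||\nabla u|^{p-2}\chi_{\{\zeta>0\}}$ if $p>2$. By Sobolev's inequality, the error lies in $L^{(\tau+c)/(p-1)}$ for some $c=c(n,p)>0$.

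Step 1 now improves $\tau$ to $\min\{\tau+c,p\}$. After finitely many steps, $u\in W^{1,p}_{\rm loc}(B_2)$. For such solutions the stated bound is the classical gradient estimate, in the interior and at a flat boundary \cite{Tol,Lie}, with the integrability exponent lowered by the usual covering argument.
\end{proof}

\begin{lemma}\label{young}
Let $Z_j=(\nabla u_j,b_j)$ be fields on an open set $U$, with $|Z_j|$ bounded in $L^q(U)$ and $\dv b_j$ bounded in $L^1(U)$. Suppose that they generate the Young measure $\nu_x$, with barycenter $(\bar\xi(x),\bar b(x))$. Assume that, for a.e. $x$, the frozen operator $\cA(x,\cdot)$ satisfies \eqref{R} and $b-\cA(x,\xi)$ is bounded on ${\rm supp}\,\nu_x$. Then
\begin{equation}\label{divcurl}
\int\xi\cdot b\,d\nu_x\le\bar\xi(x)\cdot\bar b(x)\qquad\text{for a.e. }x\in U.
\end{equation}
If $b-\cA(x,\xi)$ is constant on ${\rm supp}\,\nu_x$ for a.e. $x$, then $\nu_x$ is a Dirac mass for a.e. $x$.
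\end{lemma}

\begin{proof}
We use the localization principle of Fonseca and M\"uller \cite[Proposition 3.8]{FM}. Suppose that a sequence is equi-integrable in $L^t$, $t>1$, and that its image under a constant rank operator tends to zero in $W^{-1,t}$. Then almost every value of its Young measure is generated by an $L^t$-equi-integrable sequence of periodic fields in the kernel of the operator, with mean equal to the barycenter.

This applies locally to $Z_j$ minus its weak limit, with the operator $({\rm curl}\,\xi,\dv b)$ and $1<t<\min\{q,r,\frac n{n-1}\}$. Fix a point $x$ at which the conclusion holds and $\int|Z|^q\,d\nu_x<\infty$. Write $\nu=\nu_x$ and $A=\cA(x,\cdot)$.

We truncate the periodic fields at levels tending slowly to infinity. This makes $|Z|^q$ equi-integrable and changes the fields by $o(1)$ in $L^t$. We then restore the constraints by the Helmholtz projections, which are bounded on every $L^\tau$, $1<\tau<\infty$, and we mollify. The result is a sequence of smooth periodic fields $Y_j=(\xi_j,d_j)$ generating $\nu$. They have ${\rm curl}\,\xi_j=0$, $\dv d_j=0$ and mean $(\bar\xi,\bar b)$, and $|Y_j|^q$ is equi-integrable.

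Let $e_j=e(Y_j)$ and $M>\sup_{{\rm supp}\,\nu}|e|$. Then $e_j'=e_j\chi_{\{|e_j|>M\}}\to0$ in $L^r$. Let $Y_j'=(\xi_j',d_j')$ be admissible with error $e_j'$. Orthogonality gives
\begin{equation}\label{orth}
\int D(\xi_j,\xi_j')+\int(e_j-e_j')\cdot(\xi_j-\xi_j')=\bar\xi\cdot\Big(\bar b-\int d_j'\Big).
\end{equation}
By \eqref{D}, it follows that
$$\int D\lesssim1+\int\big(D^{1/p}+D^{(p-1)/p}\big),\qquad D=D(\xi_j,\xi_j').$$
So $\int D$ is bounded, and $|Y_j'|$ is bounded in $L^q$. H\"older's inequality gives $\int G(Y_j')\to0$. By \eqref{R}, $\xi_j'\to0$ in measure, and hence $\xi_j'\to0$ and $d_j'\to0$ in $L^1$. Fatou's lemma in \eqref{orth} now yields
$$\int\big(A(\xi)+e\big)\cdot\xi\,d\nu\le\bar\xi\cdot\bar b,$$
which is \eqref{divcurl}. If $e$ is constant on ${\rm supp}\,\nu$, then
$$\iint D(\xi,\eta)\,d\nu\,d\nu=2\Big(\int\xi\cdot b\,d\nu-\bar\xi\cdot\bar b\Big)\le0,$$
so $\nu$ is a Dirac mass.
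\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{sec3}

Let $\mathcal C$ be the class of operators $A$, independent of $x$, that satisfy \eqref{growth}--\eqref{mono} in the sense of Section \ref{sec2}. In case (b) we also require $A(\xi)$ to be parallel to $\xi$, with distortion at most $K$. This class is compact under locally uniform convergence. It is invariant under rotations and under $A\mapsto\lambda^{1-p}A(\lambda\,\cdot)$. It contains the averages $\cA_B$ and, for a.e. $x$, the operator $\cA(x,\cdot)$.

By Lemma \ref{examples}, we can fix $q_1\in(\max\{1,p-1\},q)$ such that every $A\in\mathcal C$ satisfies \eqref{P} at the exponent $q_1$, with a power gauge and $\gamma>0$. In this section, Lemmas \ref{regular} and \ref{young} are applied with $q_1$ in place of $q$.

\begin{lemma}\label{close}
There is $N=N(n,p,\Lambda)$ such that for every $\kappa>0$ there is $\delta>0$ with the following property. Let $A\in\mathcal C$. Let $U\subset B_2$ be open, with either $U=B_2$ or
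$$B_2\cap\{x_n>\delta\}\subset U\subset\{x_n>-\delta\}.$$
Suppose that $u\in W^{1,q_1}(B_2)$ vanishes off $U$, that $\dv b=0$ in $U$, and that
$$\int_U|(\nabla u,b)|^{q_1}\le1,\qquad\int_U|b-A(\nabla u)|\le\delta.$$
Then $|\{x\in B_1:|\nabla u|>N\}|\le\kappa$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $A_j,U_j,u_j,b_j$ with $\delta_j\to0$. When $U_j=B_2$ we subtract the mean from $u_j$. After passing to a subsequence, $A_j\to A\in\mathcal C$ and $u_j\rightharpoonup u$ in $W^{1,q_1}(B_2)$. The sets $U_j$ tend to $U_\infty$, which is the ball or the half ball, and $u=0$ off $U_\infty$.

In $U_\infty$, the Young measure of $(\nabla u_j,b_j)$ is supported on the graph of $A$. By Lemma \ref{young}, $\nabla u_j\to\nabla u$ in measure, and $\dv A(\nabla u)=0$ in $U_\infty$. By Lemma \ref{regular}, $|\nabla u|\le N-1$ in $B_1$ for a suitable $N$. This is a contradiction.
\end{proof}

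Let ${\bf M}$ be the maximal operator. We consider bounded weights $w$ with ${\bf M}w\le C_nw$, where $C_n$ is a fixed dimensional constant. We take $C_n$ large enough to include the ${\bf A}_1$ weights $({\bf M}\chi_E)^{1/2}$, and $\II\phi$ with $\phi\ge0$ bounded and compactly supported.

\begin{lemma}\label{weighted}
Under the assumptions of Theorem \ref{rigid}, let $\ff\in L^\infty(\Om,\RR^n)$ and let $u\in W_0^{1,p}(\Om)$ solve $-\dv\cA(x,\nabla u)=\dv\ff$. Then, for all such weights $w$,
\begin{equation}\label{west}
\int_\Om|\nabla u|^qw\le C\int_\Om|\ff|^rw.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may assume that ${\rm diam}(\Om)=1$ and that $\|\nabla u\|_{L^{q_1}}$ equals a small constant $c_1=c_1(n,q_1,R_0)$. Put
$$\mathcal U={\bf M}(|\nabla u|^{q_1})^{1/q_1},\qquad\mathcal F={\bf M}\big(|\ff|^{q_1/(p-1)}\big)^{1/q_1}.$$
By the weak type bound for ${\bf M}$, we can choose $c_1$ so that every ball contained in $\{\mathcal U>1\}$ has radius less than $R_0/8$.

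{\bf Step 1:} Let $\lambda\ge1$ and $O=\{\mathcal U>\lambda\}$. Cover $O\cap\Om$ by balls $B=B_\rho(y)$, with $y\in O\cap\Om$ and $\rho={\rm dist}(y,O^c)$, such that the balls $B_{\rho/5}(y)$ are disjoint. Let $B^*=B_{2\rho}(y)$ if this ball lies in $\Om$. Otherwise let $B^*=B_{6\rho}(x_0)$, where $x_0\in\partial\Om\cap B_{2\rho}(y)$. In both cases $B\subset\frac12B^*$ and $\fint_{B^*}|\nabla u|^{q_1}\lesssim\lambda^{q_1}$.

Suppose that $B$ meets $\{\mathcal F\le\delta\lambda\}$, and put $b=\cA(x,\nabla u)+\ff$. Then $\fint_{B^*}|b|^{q_1/(p-1)}\lesssim\lambda^{q_1}$. By the BMO condition and H\"older's inequality,
$$\fint_{B^*}|b-\cA_{B^*}(\nabla u)|\lesssim\big(\delta^{p-1}+\delta^{1-(p-1)/q_1}\big)\lambda^{p-1}.$$
Given $\kappa$, a rescaled Lemma \ref{close} shows that $|\{x\in B:|\nabla u|>N'\lambda\}|\lesssim\kappa|B|$ if $\delta$ is small. Here $N'$ does not depend on $\kappa$. By the ${\bf A}_\infty$ and doubling properties of $w$, there is $\vartheta=\vartheta(n)>0$ such that
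\begin{equation}\label{goodl}
w(\{|\nabla u|>N'\lambda\})\le C\kappa^\vartheta w(\{\mathcal U>\lambda\})+w(\{\mathcal F>\delta\lambda\}),\qquad\lambda\ge1.
\end{equation}

For $M\ge1$ let $\Theta_M(t)=t^q\min\{t,M\}^{p+1-q}$. Let $\Theta$ be $t^q$ or one of the $\Theta_M$. Then $\Theta(t)/t^q$ is nondecreasing and $\Theta(t)/t^{p+1}$ is nonincreasing. Since $q>q_1$, the weighted weak type bound for ${\bf M}$ gives
$$\int\Theta(\mathcal U)w\lesssim\int\Theta(|\nabla u|)w<\infty,$$
with a constant independent of $M$, and likewise for $\mathcal F$. We integrate \eqref{goodl} against $d\Theta(\lambda)$ and take $\kappa$ small, which fixes $\delta$. After absorbing a term, we get
\begin{equation}\label{theta}
\int\Theta(\mathcal U)w\lesssim\int\Theta\big(|\ff|^{\frac1{p-1}}\big)w+w(\Om).
\end{equation}

{\bf Step 2:} We claim that $\int|\ff|^r\gtrsim1$. Suppose that $\int|\ff|^r\le M^{-(p+1)r}$. Then \eqref{theta}, with $w=1$ and $\Theta=\Theta_M$, gives
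$$\int_{\{\mathcal U>M\}}\mathcal U^q\lesssim M^{q-p-1}.$$
The complement of $\Om$ satisfies a measure density condition. So there is a Lipschitz truncation $v\in W_0^{1,\infty}(\Om)$ with $|\nabla v|\lesssim M$ and $v=u$ a.e. on $\{\mathcal U\le M\}$; see \cite[Theorem 2.3]{DMS}. Testing the equation with $v$, we find
$$\int_{\{\mathcal U\le M\}}|\nabla u|^p\lesssim M\int|\ff|+M\int_{\{\mathcal U>M\}}\mathcal U^{p-1}\lesssim M^{-1}.$$
For large $M$, the last two displays contradict $\|\nabla u\|_{L^{q_1}}=c_1$. This proves the claim.

Consequently $w(\Om)\lesssim\operatorname{ess\,inf}_\Om w\lesssim\int|\ff|^rw$. Now \eqref{west} follows from \eqref{theta} with $\Theta(t)=t^q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{rigid}}]
Taking $w=\II\phi$ in \eqref{west} and using Fubini's theorem, we see that, for bounded data,
\begin{equation}\label{pot}
\II(|\nabla u|^q)\lesssim\II(|\ff|^r)\qquad\text{a.e. in }\RR^n.
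\end{equation}
Now let $F=|\ff|^r$ satisfy $[F]\le c_0$, and let $\ff_k=\ff\chi_{\{|\ff|\le k\}}$. For a constant $T$ to be chosen, put
$$\mathcal E_k=\{g\in L^2(\Om):0\le g\le k,\ \II g\le T\,\II F\text{ a.e.}\}.$$
By \eqref{MV2}, $[g]\lesssim Tc_0$ for $g\in\mathcal E_k$. Let $u_g\in W_0^{1,p}(\Om)$ solve
$$-\dv\cA(x,\nabla u_g)=g+\dv\ff_k=\dv(\hh_g+\ff_k).$$
By \eqref{pot} and \eqref{MV1},
$$\II(|\nabla u_g|^q)\le C_2\big(1+(Tc_0)^{r-1}T\big)\II F.$$
Take $T=2C_2$, and then $c_0$ so small that $(Tc_0)^{r-1}T\le1$. The map $g\mapsto\min\{|\nabla u_g|^q,k\}$ then sends the convex, weakly compact set $\mathcal E_k$ into itself. If $g_j\rightharpoonup g$ in $\mathcal E_k$, then $\hh_{g_j}\to\hh_g$ boundedly, so $u_{g_j}\to u_g$ in $W_0^{1,p}(\Om)$. Thus the map is continuous and compact. Schauder's theorem gives $u_k\in W_0^{1,p}(\Om)$ with
$$-\dv\cA(x,\nabla u_k)=\min\{|\nabla u_k|^q,k\}+\dv\ff_k,\qquad[|\nabla u_k|^q]\lesssim c_0.$$

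The corresponding fields $\hh_g+\ff_k$ are dominated by a multiple of $H=|\ff|+\II F$, which lies in $L^r(\Om)$ by \eqref{MV1}. Hence \eqref{west} gives
$$\sup_k\int_E|\nabla u_k|^q\lesssim\int_\Om H^r({\bf M}\chi_E)^{1/2}\to0\qquad\text{as }|E|\to0.$$
So $|\nabla u_k|^q$ is equi-integrable.

Along a subsequence, $u_k\rightharpoonup u$ in $W_0^{1,q}(\Om)$ and the fields $(\nabla u_k,\cA(x,\nabla u_k)+\ff_k)$ generate a Young measure $\nu_x$. On the support of $\nu_x$ the error equals $\ff(x)$. By Lemma \ref{young}, $\nabla u_k\to\nabla u$ in measure, and hence in $L^q$. Therefore $u$ solves \eqref{Ric} and $[|\nabla u|^q]\lesssim c_0$.
\end{proof}

\section{Proof of Theorem \ref{flex}}\label{sec4}

We keep the notation $|Z|$, $e$, $G$, and we now allow $q=1$. A \emph{splitting} replaces a point of $\RR^n\times\RR^n$ by two weighted points with the same barycenter, which differ only in $\xi$ or only in $b$. A \emph{laminate} is a probability measure obtained from a Dirac mass by finitely many splittings.

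Each splitting is realized by an oscillation in one direction. This direction is parallel to the jump of $\xi$, or orthogonal to the jump of $b$. The usual lamination construction (cf. \cite[Lemma 3.2]{MS}) therefore gives the following. For a laminate $\nu$ with barycenter $Z$ and any cube, there are smooth fields $W_j=(\nabla v_j,d_j)$, with $v_j,d_j$ compactly supported in the cube and $\dv d_j=0$, such that the distribution of $Z+W_j$ tends to $\nu$. The fields $W_j$ are bounded in terms of the diameter of ${\rm supp}\,\nu$.

Let $A$ satisfy \eqref{growth}--\eqref{mono}, so that it is a bijection of $\RR^n$. Given $t_1,t_2>0$ and a point $(\xi,b)$, put
\begin{equation}\label{step}
b'=b+t_1(b-A(\xi)),\qquad\xi'=\xi+t_2(\xi-A^{-1}(b')).
\end{equation}
We split $(\xi,b)$ into $(\xi,A(\xi))$ and $(\xi,b')$. We then split $(\xi,b')$ into $(A^{-1}(b'),b')$ and $(\xi',b')$. All the mass now lies on the graph of $A$, except for the mass $\pi=(1+t_1)^{-1}(1+t_2)^{-1}$ at $(\xi',b')$. We call this one \emph{step}. For $K,z>0$ and $\tau>1$, we use the values
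\begin{equation}\label{t12}
t_1=\frac{\tau^{p-1}-1}{1+Kz^{p-1}},\qquad t_2=\frac{z(\tau-1)}{z+\tau}.
\end{equation}
As $\tau\downarrow1$, we have $\pi=\tau^{-\chi+o(1)}$, where
$$\chi=\chi(K,z)=\frac z{1+z}+\frac{p-1}{1+Kz^{p-1}}.$$
Let $q>1$ and $z_q=k_2^{1/(p-1)}$, with $k_1,k_2$ as in \eqref{k12}. A direct computation gives
$$\frac{z_q}{1+z_q}=\frac{q(q-p+1)}{2q-p},\qquad\frac{p-1}{1+k_1}=\frac{q(q-1)}{2q-p}.$$
These two numbers add up to $q$, and $Kz_q^{p-1}=K\cK(q)k_1$. Thus
\begin{equation}\label{chi}
\chi(K,z_q)-q\quad\text{has the same sign as}\quad1-K\cK(q).
\end{equation}

In the rest of this section $K\cK(q)<1$, and we write $\mathcal J(\xi)=|\xi|^{q-1}\xi$.

\begin{lemma}\label{block}
There is $C_1=C_1(p,\Lambda,q,K)$ with the following property. If $A$ has distortion at most $K$, then every $Z=(\xi,b)$ is the barycenter of a laminate $\nu$, supported in $\{|Z'|\le C_1|Z|\}$, such that
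$$\int G\,d\nu\le\tfrac18G(Z),\qquad\int|\mathcal J(\xi')-\mathcal J(\xi)|\,d\nu(Z')\le C_1G(Z).$$
\end{lemma}

\begin{proof}
By \eqref{chi} there is $z$ with $\chi(K,z)>q$. If $q=1$, apply \eqref{chi} with a slightly larger exponent. Fix $\tau>1$ such that $\tau^q\pi<1$.

Suppose that a point satisfies $|\xi|\le z\lambda$ and $|b|\le m\lambda^{p-1}$. Then \eqref{step} and \eqref{t12} give $|b'|\le m(\tau\lambda)^{p-1}$, hence $|A^{-1}(b')|\le\tau\lambda$, and hence $|\xi'|\le z\tau\lambda$. After $J$ steps we therefore have a laminate supported in $\{|Z'|\lesssim\tau^J\lambda\}$, on which $G$ has mean $\lesssim(\tau^q\pi)^J\lambda^q$.

Now let $Z$ have error $e\ne0$; the case $e=0$ is trivial. Put $t=\min\{1,|e|/|\xi|^{p-1}\}$. Split $Z$ into $(\xi,A(\xi))$ with mass $1-t$ and $Z_1=(\xi,A(\xi)+e/t)$ with mass $t$. Then $|Z_1|\lesssim|Z|$ and $t|Z|^q\approx G(Z)$. Apply $J$ steps to $Z_1$, with $\lambda\approx|Z|$ and $J$ a large constant. The first inequality follows. The second holds because $\xi$ is changed only on a set of mass at most $t$.
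\end{proof}

The next lemma transfers this gain to the trace inequality \eqref{trace}. Put $c_2=1/(8C_1)$.

\begin{lemma}\label{onestep}
Let $Z=(\xi,b)$ be a bounded measurable field on $\Om$, and let $\eta>0$. There are $v\in C_0^\infty(\Om)$ and $d\in C_0^\infty(\Om,\RR^n)$ with $\dv d=0$ such that, for $W=(\nabla v,d)$ and all $\varphi\in C_0^\infty(\RR^n)$,
$$\int_\Om|\varphi|^s\Big(G(Z+W)+c_2|\mathcal J(\xi+\nabla v)-\mathcal J(\xi)|-\tfrac14G(Z)\Big)\le\eta\|\varphi\|^s_{W^{1,s}}.$$
\end{lemma}

\begin{proof}
By Lusin's theorem, we can find finite families of disjoint cubes in $\Om$, with sides less than $1/j$, and a point in each cube, with the following property. The step functions obtained by freezing $(\cA(x,\cdot),Z(x))$ at these points converge to $(\cA(x,\cdot),Z(x))$ in measure on $\Om$, locally uniformly in $\xi$.

In each cube we realize the laminate of Lemma \ref{block} for the frozen data. This gives uniformly bounded fields $W_j$, which we extend by zero. Let $\Delta_j$ be the expression in parentheses for $W=W_j$. We can arrange that its frozen version has mean at most $1/j$ on each cube.

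The functions $\Delta_j$ are uniformly bounded, and they differ from their frozen versions by terms that tend to zero in measure. So every weak-$*$ limit of $\Delta_j$ is nonpositive. The set $\{|\varphi|^s:\|\varphi\|_{W^{1,s}}\le1\}$ is relatively compact in $L^1(\Om)$. Hence $W=W_j$ works for large $j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{flex}}]
Let $[|\ff|^r]\le c_0$, and put $\ff_k=\ff\chi_{\{k\le|\ff|<k+1\}}$ for $k\ge0$. We construct $u_k\in C_0^\infty(\Om)$ and bounded fields $b_k$ such that
\begin{equation}\label{inv}
-\dv b_k=|\nabla u_k|^q+\dv(\ff_0+\dots+\ff_{k-1}).
\end{equation}
Start with $u_0=0$ and $b_0=0$. Given $Z_k=(\nabla u_k,b_k)$, let $W_k=(\nabla v_k,d_k)$ be given by Lemma \ref{onestep} with $\eta=2^{-k}c_0$. Define
\begin{gather*}
u_{k+1}=u_k+v_k,\qquad\mu_k=|\nabla u_{k+1}|^q-|\nabla u_k|^q,\\
{\bf g}_k=\ff_k+\hh_{\mu_k},\qquad b_{k+1}=b_k+d_k-{\bf g}_k.
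\end{gather*}
This preserves \eqref{inv}. Put
$$\rho_k=|\mathcal J(\nabla u_{k+1})-\mathcal J(\nabla u_k)|,\qquad V_k=\sum_{j<k}\rho_j,\qquad H_k=\sum_{j<k}|{\bf g}_j|.$$
Then $|\mu_k|\le\rho_k$, and $|\nabla u_j|^q\le V_k$ for $j\le k$. Also $H_k\le|\ff|+C\,\II V_k$, so \eqref{MV1} gives
\begin{equation}\label{Hk}
[H_k^r]\lesssim c_0+[V_k]^r.
\end{equation}
By comparing $|{\bf g}_j|$ with a small multiple of $|e(Z_j+W_j)|$, we see that
$$G(Z_{j+1})\le2G(Z_j+W_j)+C|{\bf g}_j|\big(|\nabla u_{j+1}|^{p-1}+|{\bf g}_j|\big)^{r-1}.$$

Let $\|\varphi\|_{W^{1,s}}\le1$. We combine the last inequality with Lemma \ref{onestep}, sum over $j<k$, and absorb the terms $\frac12G(Z_j)$. Since $G(Z_0)=0$, this gives
\begin{equation}\label{sumG}
\sum_{j\le k}\int_\Om|\varphi|^sG(Z_j)\lesssim c_0+\int_\Om|\varphi|^sH_k\big(V_k^{1/r}+H_k\big)^{r-1}.
\end{equation}
By Lemma \ref{onestep} again, $\int_\Om|\varphi|^sV_{k+1}$ obeys the same bound. H\"older's inequality, Young's inequality and \eqref{Hk} now yield
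$$[V_{k+1}]\le C\big(c_0+[H_k^r]^{1/r}[V_k+H_k^r]^{1/s}\big)\le\tfrac12[V_k]+C_3\big(c_0+[V_k]^r\big).$$
Since $r>1$, induction shows that $[V_k]\le4C_3c_0$ for all $k$, provided $c_0$ is small.

Thus $V=\lim V_k$ belongs to $M^{1,s}(\Om)\subset L^1(\Om)$. It follows that $\mathcal J(\nabla u_k)$ converges a.e. and is dominated by $V$. Hence $u_k\to u$ in $W_0^{1,q}(\Om)$ for some $u$ with $|\nabla u|^q\le V$. Taking $\varphi$ constant on $\Om$ in \eqref{sumG}, we get $\sum_j\int_\Om G(Z_j)<\infty$. So $b_k-\cA(x,\nabla u_k)\to0$ in $L^r(\Om)$. Passing to the limit in \eqref{inv} shows that $u$ solves \eqref{Ric}.
\end{proof}

\section{Proof of Theorem \ref{none}}

Here $\max\{1,p-1\}<q<p$. The obstruction arises when \eqref{R} holds but the constant in \eqref{E} is very large or infinite. We first use \eqref{R} to show that, for rapidly oscillating data, every solution is at least as large as the periodic one.

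\begin{lemma}\label{lower}
Let $A$ satisfy \eqref{growth}--\eqref{mono} and \eqref{R}. Let $Y=(\eta,d)$ be a smooth admissible field with error $e_Y$. Suppose that $\ff_j(x)-e_Y(jx)\to0$ uniformly on a ball $B_{2\rho}$. If the equation
$$-\dv A(\nabla u_j)=|\nabla u_j|^q+\dv\ff_j$$
has a solution $u_j\in W^{1,q}(B_{2\rho})$ for infinitely many $j$, then
\begin{equation}\label{lowb}
\int_\TT|\eta|^q\le C\Big(\rho^{-s}+\int_\TT|e_Y|^r\Big).
\end{equation}
The constant $C=C(n,p,q,\Lambda)$ does not depend on the constant in \eqref{R}.
\end{lemma}

\begin{proof}
Test the equation with $\zeta^s$, where $\zeta$ is a cut-off function for $B_\rho$ in $B_{2\rho}$. Young's inequality gives
\begin{equation}\label{cacc}
\limsup_j\fint_{B_\rho}|\nabla u_j|^q\lesssim\rho^{-s}+\int_\TT|e_Y|^r.
\end{equation}
Put $b_j=A(\nabla u_j)+\ff_j$, so that $\dv b_j=-|\nabla u_j|^q$ is bounded in $L^1(B_\rho)$. Along a subsequence, $(\nabla u_j,b_j,\eta(jx),d(jx))$ generates a Young measure $\pi_x$ on $B_\rho$, in the variables $(\xi,b,\eta,d)$. Let $\nu_x$ be its marginal in $(\xi,b)$, with barycenter $(\bar\xi,\bar b)$. The other marginal is the distribution of $Y$, with barycenter $(0,\bar d)$.

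On the support of $\pi_x$ we have $b-A(\xi)=d-A(\eta)$. In particular, the error is bounded on the support of $\nu_x$, and Lemma \ref{young} applies.

The field $\eta(jx)$ is the gradient of a function that tends uniformly to zero. Integration by parts therefore shows that $\eta(jx)\cdot b_j\to0$ and $\eta(jx)\cdot d(jx)\to0$ in $\mathcal D'(B_\rho)$. Since $\dv d=0$, we also have $\nabla u_j\cdot d(jx)\to\bar\xi\cdot\bar d$ in $\mathcal D'(B_\rho)$. These three products are equi-integrable, so their limits are represented by $\pi_x$. With \eqref{divcurl}, we get for a.e. $x$
$$\int D(\xi,\eta)\,d\pi_x=\int(\xi-\eta)\cdot(b-d)\,d\pi_x\le\bar\xi\cdot(\bar b-\bar d).$$
By \eqref{D}, Jensen's inequality and Young's inequality, for every $\epsilon>0$,
$$\int_\TT|\eta|^q\le C\int|\xi|^q\,d\nu_x+C\big(|\bar\xi||\bar b-\bar d|\big)^{q/p}\le C_\epsilon\int|\xi|^q\,d\nu_x+\epsilon|\bar b-\bar d|^r.$$
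Since $\bar b-\bar d=\int(A(\xi)-A(\eta))\,d\pi_x$, we have
$$|\bar b-\bar d|^r\lesssim\int|\xi|^q\,d\nu_x+\int_\TT|\eta|^q.$$
Taking $\epsilon$ small gives $\int_\TT|\eta|^q\lesssim\int|\xi|^q\,d\nu_x$. We average over $B_\rho$ and use \eqref{cacc}.
\end{proof}

The next lemma is the construction of \cite{CT,Sch}, carried out for an operator that need not be odd and up to the borderline exponent.

\begin{lemma}\label{fail}
Suppose that, for a unit vector ${\bf v}$, constants $m,K>0$ and all $t>0$,
$$A(t{\bf v})=Kmt^{p-1}{\bf v},\qquad A(-t{\bf v})=-mt^{p-1}{\bf v}.$$
If $K\cK(q)\le1$, then \eqref{E} fails for $A$.
\end{lemma}

\begin{proof}
Let $z=z_q$, so that $\chi=\chi(K,z)\ge q$ by \eqref{chi}. Split $(0,-m{\bf v})$ into $(-{\bf v},-m{\bf v})$, which lies on the graph of $A$, and $(z{\bf v},-m{\bf v})$.

The step \eqref{step}, \eqref{t12} carries $(z\lambda{\bf v},-m\lambda^{p-1}{\bf v})$ to the same point with $\tau\lambda$ in place of $\lambda$. The rest of the mass goes to points of the graph with $|\xi|\approx\lambda$. Perform $J$ steps with $\tau^J=T$, and let $J\to\infty$ with $T$ fixed. The means of the resulting laminates satisfy, in the limit,
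$$\int|e|^r\lesssim T^{q-\chi},\qquad\int|\xi|^q\gtrsim\int_1^T\lambda^{q-\chi-1}\,d\lambda.$$
The ratio of the second quantity to the first tends to infinity with $T$. Realizing these laminates in the unit cube gives smooth admissible fields that violate \eqref{E}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{none}}]
We begin with a construction of data. Let $B_{2\rho}\Subset\Om$, and let $Y$ be a smooth admissible field. Take $\zeta\in C_0^\infty(\Om)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2\rho}$. Take smooth periodic fields $e_j\to e_Y$ uniformly, and put $\ff_j(x)=\zeta(x)e_j(jx)$. Then $|\ff_j|^r$ converges weak-$*$ in $L^\infty$ to $\zeta^r\int_\TT|e_Y|^r$. By the compactness used in Lemma \ref{onestep},
\begin{equation}\label{smallf}
\limsup_j\,[|\ff_j|^r]\le C(n,s,\Om)\int_\TT|e_Y|^r.
\end{equation}

(i) At $q=q_p$ the $p$-Laplacian satisfies \eqref{R}, by Lemma \ref{examples}(b) and Proposition \ref{key}. It does not satisfy \eqref{E}, by Lemma \ref{fail} with $K=1$. Fix a ball $B_{2\rho}\Subset\Om$. By homogeneity, we can choose $Y$ so that the right-hand side of \eqref{smallf} is less than $\epsilon$ while \eqref{lowb} fails. By Lemma \ref{lower}, $\ff=\ff_j$ has the required properties for large $j$.

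(ii) Let $A_0$ and $\ell$ be as in Lemma \ref{examples}(c). For a unit vector ${\bf v}$ and $0<k<1$, put
$$A_1(\xi)=\frac1p\nabla_\xi\big(|\xi|-k\,{\bf v}\cdot\xi\big)^p.$$
This operator is homogeneous of degree $p-1$ and smooth away from $0$. Its derivative is positive definite there, so it satisfies \eqref{growth}--\eqref{mono} for some $\Lambda$. Lemma \ref{fail} applies to it with $K=\big(\frac{1-k}{1+k}\big)^p$. We fix $k$ so close to $1$ that \eqref{E} fails for $A_1$.

The operators $A_\theta=(1-\theta)A_0+\theta A_1$, $0\le\theta\le1$, satisfy \eqref{growth}--\eqref{mono} with a common $\Lambda$. They also satisfy $A_\theta(\ell\xi)=\ell^{p-1}A_\theta(\xi)$. Let
$$\Upsilon(\theta)=\inf\frac{\|b-A_\theta(\xi)\|_{L^r(\TT)}}{\|\xi\|_{L^q(\TT)}^{p-1}},$$
where the infimum is over smooth admissible fields with $\xi\not\equiv0$. The function $\Upsilon$ is Lipschitz, with $\Upsilon(0)>0$ and $\Upsilon(1)=0$. Let $\theta_*$ be its first zero. For $\theta<\theta_*$, the operator $A_\theta$ satisfies \eqref{E}, and hence \eqref{R}.

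Choose balls $B_{2\rho_i}(x_i)\Subset\Om$ with disjoint closures, which shrink to a point $x_*$ outside these closures. Then choose $\theta_i\uparrow\theta_*$, with $\theta_i<\theta_*$, such that
$$\Upsilon(\theta_i)^{-r}\rho_i^s\to\infty.$$
There is a uniformly continuous function $\theta:\RR^n\to[0,1]$ that equals $\theta_i$ on the $i$-th ball. Define $\cA(x,\xi)=A_{\theta(x)}(\xi)$. This operator has the required structure and continuity.

Let $\epsilon>0$, and put $\epsilon'=\epsilon/(2C(n,s,\Om))$, with the constant of \eqref{smallf}. For each $i$, take a field that almost attains $\Upsilon(\theta_i)$ and rescale it by a power of $\ell$. This gives a smooth admissible $Y=(\eta,d)$ whose error with respect to $A_{\theta_i}$ satisfies
$$\ell^{-q}\epsilon'\le\int_\TT|e_Y|^r\le\epsilon',\qquad\int_\TT|\eta|^q\ge\tfrac12\ell^{-q}\epsilon'\,\Upsilon(\theta_i)^{-r}.$$
For large $i$, this contradicts \eqref{lowb} with $\rho=\rho_i$. By Lemma \ref{lower} and \eqref{smallf}, for large $j$ we have $[|\ff_j|^r]\le\epsilon$, and the equation with datum $\dv\ff_j$ has no solution in $W^{1,q}(B_{2\rho_i}(x_i))$. This completes the proof.
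\end{proof}

\begin{thebibliography}{99}

\bibitem{AP1} K. Adimurthi and N. C. Phuc, {\it Global Lorentz and Lorentz--Morrey estimates below the natural exponent for quasilinear equations}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 3107--3139.

\bibitem{AP2} K. Adimurthi and N. C. Phuc, {\it Quasilinear equations with natural growth in the gradients in spaces of Sobolev multipliers}, Calc. Var. Partial Differential Equations {\bf 57} (2018), Art. 74.

\bibitem{Aetal} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., {\it Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BS} M. Bul\'\i\v cek and S. Schwarzacher, {\it Existence of very weak solutions to elliptic systems of $p$-Laplacian type}, Calc. Var. Partial Differential Equations {\bf 55} (2016), Art. 52.

\bibitem{CP} L. Caffarelli and I. Peral, {\it On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. {\bf 51} (1998), 1--21.

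\bibitem{CT} M. Colombo and R. Tione, {\it Non-classical solutions of the $p$-Laplace equation}, arXiv:2201.07484.

\bibitem{DMS} L. Diening, J. M\'alek, and M. Steinhauer, {\it On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. {\bf 14} (2008), 211--232.

\bibitem{Far} D. Faraco, {\it Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20} (2003), 889--909.

\bibitem{FM} I. Fonseca and S. M\"uller, {\it $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. {\bf 30} (1999), 1355--1390.

\bibitem{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky, {\it Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. {\bf 37} (1999), 87--120.

\bibitem{IS} T. Iwaniec and C. Sbordone, {\it Weak minima of variational integrals}, J. Reine Angew. Math. {\bf 454} (1994), 143--161.

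\bibitem{JMV} B. Jaye, V. G. Maz'ya, and I. E. Verbitsky, {\it Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights}, Adv. Math. {\bf 232} (2013), 513--542.

\bibitem{KMSX} B. Kleiner, S. M\"uller, L. Sz\'ekelyhidi Jr., and X. Xie, {\it Rigidity of Euclidean product structure: breakdown for low Sobolev exponents}, arXiv:2403.20265.

\bibitem{Lew} J. L. Lewis, {\it On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations {\bf 18} (1993), 1515--1537.

\bibitem{Lie} G. M. Lieberman, {\it Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. {\bf 12} (1988), 1203--1219.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, {\it Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. {\bf 33} (1995), 81--115.

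\bibitem{MP} T. Mengesha and N. C. Phuc, {\it Quasilinear Riccati type equations with distributional data in Morrey space framework}, J. Differential Equations {\bf 260} (2016), 5421--5449.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, {\it Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) {\bf 157} (2003), 715--742.

\bibitem{NP} Q.-H. Nguyen and N. C. Phuc, {\it Quasilinear Riccati type equations with oscillatory and singular data}, arXiv:2003.03724.

\bibitem{NP2} Q.-H. Nguyen and N. C. Phuc, {\it A comparison estimate for singular $p$-Laplace equations and its consequences}, arXiv:2202.11318.

\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale, {\it A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\RR^n$}, arXiv:2608.18068.

\bibitem{Ph} N. C. Phuc, {\it Quasilinear Riccati type equations with super-critical exponents}, Comm. Partial Differential Equations {\bf 35} (2010), 1958--1981.

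\bibitem{Sch} A. Schikorra, {\it Failure of $L^r$-Calder\'on--Zygmund estimates for the $p$-Laplace equation for small $r$}, arXiv:2408.03546.

\bibitem{Tol} P. Tolksdorf, {\it Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984), 126--150.

\end{thebibliography}

\end{document}
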